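\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\LARGE\bf Hermitean structure and irreducible\\[1mm]
representations of $q$-Minkowski phase space}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the algebra generated by the coordinates $K$ and derivatives $Y$ of
$q$-Minkowski space and, more generally, of the quantum space of hermitean
$N\times N$ matrices. For all reflection equations of Hecke type, the single
formula $Y^\dagger=-Y(I-(q-q^{-1})KY)^{-1}$ defines a covariant involution.
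For the standard $R$-matrix and every $N$ we then prove a Stone--von Neumann
theorem: we construct and classify all $*$-representations in which the
central coordinates are diagonal and the angular momentum is locally finite.
The irreducible ones are labelled by a signature $(p,N-p)$ and one scale,
modulo $q^2$, for each sign that occurs. For $N=2$ the space-like
representations form a two-parameter family, whose diagonal gives the spectra
found by Cerchiai and Wess. We also determine which irreducible
representations of the coordinates alone admit an action of the derivatives.
\end{abstract}

\section{Introduction}

In ordinary quantum mechanics coordinates and momenta are hermitean, and their
algebra has only one regular irreducible representation. Neither statement
carries over directly to quantum Minkowski space \cite{CSSW,OSWZ}.

De Azc\'arraga, Kulish and Rodenas \cite{AKR} unified the various
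$q$-Minkowski spaces and their calculi by means of reflection equations (RE).
In the basic case the $2\times2$ matrices $K$ of coordinates and $Y$ of
derivatives satisfy
\begin{equation}\label{std}
\begin{gathered}
RKRK=KRKR,\qquad RYR^{-1}Y=YR^{-1}YR,\\
YRKR=RKR^{-1}Y+R .
\end{gathered}
\end{equation}
Here $R$ is the braid matrix, $R-R^{-1}=\la\equiv q-q^{-1}$, and $K,Y$ act in
the first factor of the tensor product. (The derivative matrix of \cite{AKR}
is $q^2Y$.) If $K$ is hermitean, $Y^\dagger$ obeys a different mixed relation
and cannot be proportional to $Y$. The irreducible representations of the
coordinates alone were listed in \cite{AKR}. Two problems were left open in
Secs.~6 and 7 of that paper: to construct the irreducible representations of
the whole algebra, and to decide which representations of the coordinates
extend to it.

Several related results are known. A nonlinear conjugation of derivatives was
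found for $q$-Minkowski and $q$-Euclidean spaces in \cite{OSWZ,OZ}, using the
invariant metric and Laplacian. Algebras of observables were built on it in
\cite{ZIP,LWW}, and a representation with diagonal mass was given in
\cite{ZIP}. The work closest to ours is that of Cerchiai and Wess \cite{CW}.
For $2\times2$ matrices they computed the matrix elements of one-parameter
families of time-like and space-like representations, and found none on the
light cone. For the $q$-deformed line see \cite{SCH}. For $N\times N$
matrices, the algebra (\ref{std}) has been studied without an involution
\cite{GPS,GSZ1}, and De Commer and Moore \cite{DCM} have determined the
possible spectra of the hermitean coordinates, without derivatives.

Here we solve both problems for every $N$, the first under the usual
regularity assumption that the central coordinates and the angular momentum
can be diagonalized. The main result, Theorem~\ref{main}, says that every such
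representation is an orthogonal sum of explicit irreducible ones, one for each
$q$-lattice of eigenvalues of $K$. To our knowledge the construction is new
for $N>2$. For $N=2$, the second space-like parameter and the completeness of
the list are new.

The paper is arranged as follows. Sec.~2 gives the involution, for all the
$q$-Minkowski spaces at once. Sec.~3 describes the spectrum of the
coordinates, and Sec.~4 the states of zero angular momentum. The
representations are constructed and classified in Sec.~5. Sec.~6 treats $N=2$
and the extension problem. Appendix A collects the notation and the published
results that we use, and Appendix B contains two longer proofs.

\section{Hermitean structure of deformed phase space}

Let $V=\mathbb C^N$. Let $R$ and $F$ be invertible matrices on $V\otimes V$
with $R-R^{-1}=\la\in\mathbb R$ and $F^\dagger=F$, and put $\bar R=R^\dagger$.
Consider the algebra $\W$ with relations
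\begin{align}
RKFK&=KFK\bar R,\label{KK}\\
\bar R\,YF^{-1}Y&=YF^{-1}YR,\label{YY}\\
YRKF&=FK\bar R^{-1}Y+F.\label{YK}
\end{align}
In the notation of \cite{AKR}, $R$ and $F$ are the braid forms of $R^{(1)}$
and $R^{(3)}$. The spaces $\M_q^{(1)}$, $\M_q^{(2)}$ and $\M_q^{(3)}$ of that
paper have $F=R$, $F$ equal to the flip, and $R$ equal to the flip,
respectively. Put
\begin{equation}
B=I-\la KY,\qquad C=I-\la YK,
\end{equation}
so that $BK=KC$ and $YB=CY$. From (\ref{YK}) and (\ref{KK}) we get
$BRKF=(R-\la)KF-\la R^{-1}KFKY=R^{-1}KFB$. From (\ref{YK}) and (\ref{YY}) we
get $YRKY=FKYF^{-1}YR^{-1}+Y$, and hence $YRB=FBF^{-1}YR^{-1}$. Thus
\begin{equation}\label{BK}
RBR\,K=K\,FBF^{-1},\qquad Y\,RBR=FBF^{-1}\,Y .
\end{equation}
Combining these two relations in either order gives
\begin{equation}\label{BB}
[B,RBR]=0,\qquad [C,FBF^{-1}]=0 .
\end{equation}
For $F=R$, the first relations in (\ref{BK}) and (\ref{BB}) are known
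\cite{GSZ1}.

\medskip\noindent{\it Definition.} The {\it phase space algebra} $\PP$ is
obtained from $\W$ by adjoining the entries of a matrix $G$ with $BG=GB=I$.

\begin{theorem}\label{star}
The formulae
\begin{equation}\label{inv}
K^\dagger=K,\qquad Y^\dagger=-YG=-Y(I-\la KY)^{-1},\qquad G^\dagger=C
\end{equation}
define an antilinear involution of $\PP$ which reverses products.
\end{theorem}

\begin{proof}
We check the adjoint of each defining relation. Eq.~(\ref{KK}) is its own
adjoint. The adjoint of (\ref{YY}) is (\ref{YY}) for $Y^\dagger$. By
(\ref{BK}), $GF^{-1}Y=F^{-1}Y(RBR)^{-1}$, so
\[
Y^\dagger F^{-1}Y^\dagger=YF^{-1}Y\,(BRBR)^{-1}.
\]
The last factor commutes with $R$ by (\ref{BB}), as required. Next,
$G=I+\la KYG=I-\la KY^\dagger$, and $GR^{-1}KF=RKFG$ by (\ref{BK}). Therefore
\[
Y^\dagger R^{-1}KF=-YRKFG=FK\bar R^{-1}Y^\dagger-FG=FK\bar R\,Y^\dagger-F,
\]
which is the adjoint of (\ref{YK}). Direct multiplication shows that
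$B^\dagger=I+\la YGK$ is a two-sided inverse of $C$, which is the adjoint of
$BG=GB=I$. Finally $Y^{\dagger\dagger}=CYG=Y$ and
$G^{\dagger\dagger}=I-\la KY^\dagger=G$.
\end{proof}

Under a quantum Lorentz coaction $K\mapsto MKM^\dagger$,
$Y\mapsto(M^\dagger)^{-1}YM^{-1}$ we have $B\mapsto MBM^{-1}$. So $YG$
transforms as $Y$ does, and the involution is covariant. For $\la=0$ it is
just $Y^\dagger=-Y$.

\section{The spectrum of the coordinates}

From now on $q>1$ and $F=R=\bar R$ is the standard $GL_q(N)$ matrix
(\ref{Rmat}), so that the relations are (\ref{std}). The algebra generated by
$K$ is $\M$, and its centre is $\Z$. All traces are $q$-traces, and
(\ref{tr}) is used without comment. A {\it $*$-representation} is a module
with a positive definite scalar product for which $\dagger$ gives the adjoint.
It need not be complete.

The matrix $K$ has a characteristic polynomial $\Delta(u)$ whose coefficients
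generate $\Z$ (Appendix A2). We label a character of $\Z$ by the roots
$x=(x_1,\dots,x_N)$ of $\Delta$, and write $\D_x$ for the corresponding
eigenspace in a module $\D$. On $\D_x$ the central series
\begin{equation}\label{phi}
\varphi(u)=1+\la q^{-N}\tr K(u-K)^{-1}=q^{-2N}+\la q^{-N}u\,\tr(u-K)^{-1}
\end{equation}
takes the value
\begin{equation}\label{phix}
\varphi_x(u)=\prod_j\frac{u-q^{-2}x_j}{u-x_j}.
\end{equation}

\noindent{\it Definition.} For $0\le p\le N$ and $\alpha_\pm\in[1,q^2)$, the
{\it lattice} $\Lambda=\Lambda(p;\alpha_+,\alpha_-)$ consists of all
$x_1>\dots>x_N$ with
\[
x_1,\dots,x_p\in\alpha_+q^{2\mathbb Z},\qquad
x_{p+1},\dots,x_N\in-\alpha_-q^{2\mathbb Z}.
\]
We omit $\alpha_+$ if $p=0$ and $\alpha_-$ if $p=N$. The union of all the
lattices is $\Sigma$.

\medskip
Let $x^{\pm i}$ be $x$ with $x_i$ replaced by $q^{\pm2}x_i$. For $x\in\Sigma$
the roots are distinct, so $K=\sum_ix_iE_i$ on $V\otimes\D_x$, where the
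projectors $E_i$ are real polynomials in $K$. The symbol $E_i$ always refers
to the character of the vector on which it acts. The residues of (\ref{phi})
give
\begin{equation}\label{d}
\tr E_i=d_i(x)\equiv\prod_{j\ne i}\frac{qx_i-q^{-1}x_j}{x_i-x_j}.
\end{equation}
Hence $d_i(x)\ne0$ if and only if $x^{+i}\in\Sigma$, and these $x_i$ are the
poles of $\varphi_x$. Its zeros are the numbers $y=q^{-2}x_i$ with
$x^{-i}\in\Sigma$. At such a zero, substitution gives
\begin{equation}\label{w}
-\la q^Ny\,\varphi_x'(y)=d_i(x^{-i})
=q^{-N}\Big(\frac{w(x)}{w(x^{-i})}\Big)^{1/2},
\end{equation}
where
\[
w(x)=\prod_j|x_j|\prod_{j<k}(x_j-x_k)^2 .
\]

\begin{lemma}\label{spec}
(a) Suppose $\W$ acts on a space $\D$ with a scalar product, and $K$ is
hermitean. Then $K$ is injective on $V\otimes\D$.

(b) Let $\D=\D_x\neq0$ be a $*$-representation of $\M$ with $K$ injective.
Then $x\in\Sigma$, and $E_i=0$ if and only if $d_i(x)=0$.
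\end{lemma}

\begin{proof}
(a) The trace in the second space of $R^{-1}YRK=KR^{-1}YR^{-1}+R^{-1}$ is
\[
(\tr Y)K=K(\tr Y-\la q^{-N}Y)+q^{-N}I .
\]
A vector in the kernel of $K$ therefore lies in the range of $K$, and is
orthogonal to itself.

(b) The number $\tr K^2$ is a positive combination of the operators
$K_{\mu\nu}^\dagger K_{\mu\nu}$, so the representation is bounded. By Appendix
A4 it only remains to exclude zero roots. Since $K$ is injective and satisfies
a polynomial equation, it is invertible, and (\ref{phi}) gives
$\varphi_x(0)=q^{-2N}$. By (\ref{phix}) no root vanishes. The last statement
follows from $d_i=\tr E_i^\dagger E_i$.
\end{proof}

To see how the derivatives change the character, we use the homomorphisms
$\rho,\rho':\M\to{\rm End}(V)\otimes\M$ given by
\[
\rho(K)=RKR,\qquad \rho'(K)=R^{-1}KR .
\]
The indices of the argument are carried by the second space, and the images
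act on $V\otimes\D$. Note that $\rho$ is a $*$-homomorphism whose image
commutes with the matrix $K$. Also $\rho'(z)=z$ for $z\in\Z$, because
$\tr_2R^{-1}K^nR=\tr K^n$. Eq.~(\ref{BK}) and its adjoint give
\begin{equation}\label{ex}
\begin{gathered}
B\rho(a)=\rho'(a)B,\qquad G\rho'(a)=\rho(a)G\qquad(a\in\M),\\
B^\dagger z=\rho(z)B^\dagger\qquad(z\in\Z).
\end{gathered}
\end{equation}
Write $\Delta(u)=(u-K)Q(u)$, where the coefficients of $Q$ are polynomials in
$K$ over $\Z$. We show in Appendix B1 that
\begin{equation}\label{shift}
\rho(\Delta(u))=(u-q^2K)Q(u).
\end{equation}
Such shifts of quantum eigenvalues are familiar from \cite{IP,GSZ2}. For
$x\in\Sigma$ and any $\PP$-module $\D$, eq.~(\ref{shift}) has two
consequences.

\begin{itemize}
\item[(i)] On $E_i(V\otimes\D_x)$, $\rho(\Z)$ acts by the character $x^{+i}$.
Hence $B$ maps this space into $V\otimes\D_{x^{+i}}$.
\item[(ii)] Let $W_x\subset V\otimes\D$ be the subspace on which $\rho(\Z)$
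acts by $x$. By (\ref{ex}), $G$ and $B^\dagger$ map $V\otimes\D_x$ into $W_x$.
Putting $u=q^2K$ in (\ref{shift}) gives $\prod_i(q^2K-x_i)=0$ on $W_x$. On the
eigenspace $K=q^{-2}x_i$ we have $Q(u)=\prod_{j\ne i}(u-x_j)$, so this
eigenspace lies in $V\otimes\D_{x^{-i}}$.
\end{itemize}

We shall also need a combinatorial property of $\Lambda$. Write $x'\le x$ if
$|x'_j|\le|x_j|$ for all $j$. The componentwise minimum of two points of
$\Lambda$, in this order, lies in $\Lambda$.

\begin{itemize}
\item[(iii)] If $x'\le x$, there is a path of steps $x\to x^{-i}$ from $x$ to
$x'$ inside $\Lambda$. Any two such paths are related by {\it flips}, that is,
by exchanges of consecutive steps which keep the path in $\Lambda$.
\end{itemize}
For the first claim, always lower a root of least modulus among those which
have not reached their final value. For the second, note that two different
first steps can be completed to a square through the minimum of $x^{-i}$ and
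$x^{-k}$, and use induction on the length.

\section{Angular momentum and $s$-waves}

Define the hermitean matrix
\begin{equation}
L=q^{-2N}BB^\dagger .
\end{equation}
When $K$ is invertible, $L$ is proportional to $BK^{-1}B^{-1}K$, the quantum
moment map for conjugation (cf.\ \cite{VV}). It plays the role of angular
momentum.

We have $RBB^\dagger R=(RBR)(R^{-1}B^\dagger R)$. Both factors commute with
$B$, by (\ref{BB}) and its adjoint. By (\ref{BK}) and its adjoint,
\[
K(RBR^{-1})(RB^\dagger R)=(RBR)K(RB^\dagger R)=(RBR)(R^{-1}B^\dagger R)K .
\]
Thus the $*$-algebra of matrices $X$ with $[RLR,X]=0$, which we call {\it
covariant}, contains $K$, $B$ and $G$. In particular $L$ satisfies the same RE
as $K$. The trace of $LRXR^{-1}=R^{-1}XRL$ shows that $\tr X$ commutes with
$L$ for covariant $X$. So $\Z$ commutes with $L$, and so does
\[
\tau=\tr G .
\]

A vector $\psi$ is an {\it $s$-wave} if $L\psi=I\psi$. Here $X\psi$ denotes
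the matrix with entries $X_{\mu\nu}\psi$. Let $\D^0_x$ be the space of
$s$-waves in $\D_x$. If $X$ is covariant and $\psi$ is an $s$-wave, then
$LRX\psi=R^{-1}XR^2\psi$. Taking the trace in the second space,
\begin{equation}\label{LX}
LX\psi=(q^{-2N}X+\la q^{-N}\tr X)\psi .
\end{equation}
Multiplying by $q^{2N}KG$ and using $KB^\dagger=GK$, we find
\begin{equation}\label{S}
GKX\psi=KG(X+\la q^N\tr X)\psi .
\end{equation}
In particular $GK\psi=q^{2N}KG\psi$.

Suppose that $x$ and $x^{-i}$ are in $\Sigma$. For $\psi\in\D_x^0$, let
$U_i\psi$ be the component of $q^N\tau\psi$ in $\D_{x^{-i}}$, which is defined
by (ii). It is again an $s$-wave.

\begin{lemma}\label{sw}
In any $\PP$-module, $U_i:\D^0_x\to\D^0_{x^{-i}}$ is a bijection, and
\begin{equation}\label{R1}
\la\,GK(K-q^{-2}x_i)^{-1}\psi=E_iU_i\psi .
\end{equation}
If $E_k\psi=0$ for all $k$ with $d_k(x)=0$, then also
\begin{equation}\label{R2}
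G\psi=\sum_{i:\;x^{-i}\in\Sigma}
\Big(\frac{w(x^{-i})}{w(x)}\Big)^{1/2}E_iU_i\psi .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=q^{-2}x_i$. This is not one of the $x_j$, so $X=(K-y)^{-1}$ is a
polynomial in $K$ on $V\otimes\D_x$. From $\varphi_x(y)=0$ we get
$\la q^N\tr X=1/y$, and (\ref{S}) becomes
\[
K\,GKX\psi=y\,GKX\psi .
\]
By (ii), the columns of $GKX\psi$ lie in $E_i(V\otimes\D_{x^{-i}})$. On the
other hand, the trace of $KRGR^{-1}=R^{-1}GR^{-1}K$ is
$\tau K-K\tau=\la q^{-N}GK$. Applied to $X\psi$ this gives
\[
I\tau\psi+(y-K)\tau X\psi=\la q^{-N}GKX\psi .
\]
Taking the component of character $x^{-i}$ and multiplying by $E_i$ proves
(\ref{R1}). Injectivity of $U_i$ follows.

For surjectivity, let $\psi'\in\D^0_{x^{-i}}$ and put $\psi=\tr(BE_i)\psi'$.
By (i), $\psi\in\D_x^0$. Eq.~(\ref{S}) for $BE_i$ and $\psi'$ reads
\[
G(K-y)BE_i\psi'=\la q^NKG\psi=\la q^{-N}GK\psi .
\]
Thus $BE_i\psi'=\la q^{-N}K(K-y)^{-1}\psi$. By (\ref{R1}),
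$E_i\psi'=q^{-N}E_iU_i\psi$, and the trace gives $\psi'=q^{-N}U_i\psi$.

Finally, we have the identity
\[
\sum_{i:\;x^{-i}\in\Sigma}\frac{\la q^{-N}}{d_i(x^{-i})}\,
\frac{u}{u-q^{-2}x_i}=1-\frac{q^{-2N}}{\varphi_x(u)} .
\]
Indeed, both sides vanish at $0$, are bounded at infinity, and have the same
simple poles and residues by (\ref{w}). The right side equals $1$ at every
$x_k$ with $d_k(x)\ne0$. Put $u=K$, act on $\psi$ and apply $G$. Then
(\ref{R1}) and (\ref{w}) give (\ref{R2}).
\end{proof}

\begin{lemma}\label{unit}
In a $*$-representation of $\PP$ spanned by eigenvectors of $\Z$, the maps
$U_i$ are isometric. Moreover $U_iU_k=U_kU_i$ whenever both sides are defined.
\end{lemma}

\begin{proof}
By Lemma~\ref{spec}, $K$ is invertible, and $KC=BK$ gives
$G^\dagger K^{-1}G=K^{-1}$. Evaluate this between two copies of (\ref{R1}),
for $\psi$ and $\psi'$, and take the trace:
\[
y^{-1}d_i(x^{-i})\langle U_i\psi,U_i\psi'\rangle
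=\la^2\tr K(K-y)^{-2}\,\langle\psi,\psi'\rangle
=-\la q^N\varphi_x'(y)\langle\psi,\psi'\rangle .
\]
By (\ref{w}), $U_i$ is isometric. On $s$-waves we therefore have
$q^N\tau=\sum U_i$ and $q^N\tau^\dagger=\sum U_k^{-1}$. The trace of
$[C,RGR^{-1}]=0$ shows that $\tau$ commutes with $C$, and hence with
$\tau^\dagger=\tr C$. For $i\neq k$, the part of $[\tau,\tau^\dagger]=0$ which
maps $\D^0_{x^{-k}}$ to $\D^0_{x^{-i}}$ is $U_iU_k^{-1}=U_k^{-1}U_i$.
\end{proof}

The simplest $s$-wave is the constant polynomial. The algebra $\W$ acts on
$\M$, with $K$ acting by left multiplication and $Y\cdot1=0$ (Appendix A5). By
(\ref{ex}) and (\ref{span}), $B$ maps each homogeneous component of
$V\otimes\M$ onto itself. These components are finite-dimensional, so $B$ is
invertible and $\M$ is a $\PP$-module. The trace of $YRK\cdot1=I$ gives
$YK\cdot1=q^{-N}[N]I$. Hence
\begin{equation}\label{one}
G\cdot1=I,\qquad C\cdot1=q^{-2N}I,\qquad L\cdot1=I .
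\end{equation}

For $x\in\Sigma$, let $h_x$ be the $U_q(N)$-invariant state on $\M$ with
central character $x$ (Appendix A4).

\begin{lemma}\label{haar}
A linear functional $f$ on $\M$ is $U_q(N)$-invariant if and only if
$f(L\cdot a)=f(a)I$ for all $a$. In a $*$-representation of $\PP$,
\begin{equation}\label{GNS}
\langle a\psi,b\psi'\rangle=h_x(a^\dagger b)\langle\psi,\psi'\rangle
\qquad(a,b\in\M,\ \ \psi,\psi'\in\D_x^0).
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Appendix A3. Since $L_{n+1}$ commutes with
$\mathbf K_n$, every $s$-wave satisfies
\begin{equation}\label{LK}
L_{n+1}\mathbf K_n\psi=\mathbf K_nJ_{n+1}\psi .
\end{equation}
Taking $\psi=1\in\M$ gives
\[
\beta_n^\dagger\,f\big((L-I)\beta_n\cdot\mathbf K_n\big)
=[f(\mathbf K_n),J_{n+1}].
\]
By skew-invertibility, the left side vanishes for all $n$ exactly when
$f(L\cdot a)=f(a)I$ for all $a$. By Appendix A3, the right side vanishes for
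all $n$ exactly when $f$ is invariant.

For $f(a)=\langle\psi,a\psi'\rangle$, eq.~(\ref{LK}) and $L^\dagger=L$ give
$[f(\mathbf K_n),J_{n+1}]=0$. So $f$ is invariant with character $x$, and
$f=f(1)h_x$.
\end{proof}

\section{Irreducible representations of the phase space algebra}

\noindent{\it Definition.} A $*$-representation of $\PP$ is {\it discrete} if
it is spanned by eigenvectors of $\Z$, and every vector lies in a
finite-dimensional subspace invariant under the entries of $L$.

\medskip
For a lattice $\Lambda$, introduce a vector $|x\rangle$ for each
$x\in\Lambda$, and form the orthogonal sum
\begin{equation}\label{H}
\HH_\Lambda=\bigoplus_{x\in\Lambda}\M|x\rangle,\qquad
\langle x|a^\dagger b|x\rangle=h_x(a^\dagger b),
\end{equation}
in which null vectors are set to zero.

\begin{theorem}\label{main}
Let $N\ge1$ and $q>1$.

(a) For every lattice $\Lambda$, the space $\HH_\Lambda$ carries a unique
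$*$-representation of $\PP$ in which $\M$ acts by left multiplication and
\begin{equation}\label{Gx}
G|x\rangle=\sum_{i:\;x^{-i}\in\Lambda}
\Big(\frac{w(x^{-i})}{w(x)}\Big)^{1/2}E_i|x^{-i}\rangle .
\end{equation}

(b) These representations are discrete, have no nontrivial invariant
subspaces, and are pairwise inequivalent.

(c) Every discrete $*$-representation is isometrically isomorphic to an
orthogonal sum $\bigoplus_\Lambda\HH_\Lambda\otimes\mathcal N_\Lambda$, where
the $\mathcal N_\Lambda$ are multiplicity spaces.

In particular, the irreducible discrete representations are exactly the
$\HH_{\Lambda(p;\alpha_+,\alpha_-)}$.
\end{theorem}

\noindent{\it Proof of (a).} Eqs.~(\ref{Gx}), (\ref{ex}) and (\ref{span})
determine $G$, and then $Y=\la^{-1}K^{-1}(I-G^{-1})$. This proves uniqueness.

For existence we find $\HH_\Lambda$ inside a module on which the relations of
$\PP$ already hold. Let $\widehat\M$ be the space of antilinear functionals
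$\eta:a\mapsto(a,\eta)$ on $\M$. It is a $\PP$-module by
\[
(a,P\eta)=(P^\dagger\cdot a,\eta)\qquad(P\in\PP).
\]
Define $|x\rangle\in\widehat\M$ by $(a,|x\rangle)=w(x)^{1/2}h_x(a^\dagger)$.
By Lemma~\ref{haar}, it spans $\widehat\M^0_x$. By the Schwarz inequality,
$a|x\rangle=0$ if and only if $h_x(a^\dagger a)=0$. So $\HH_\Lambda$ is an
$\M$-submodule of $\widehat\M$, and $K$ is bijective on
$V\otimes\HH_\Lambda$. Also $E_k|x\rangle=0$ when
$d_k(x)=h_x(\tr E_k^\dagger E_k)$ vanishes.

We must have $U_i|x\rangle=c\,|x^{-i}\rangle$ for some number $c$. Pair
(\ref{R1}) with $1\in\M$ and take the trace. Using $G^\dagger\cdot1=q^{-2N}I$
and $\la\tr K(K-y)^{-1}=q^N$, we obtain
\[
q^{-N}w(x)^{1/2}=c\,d_i(x^{-i})\,w(x^{-i})^{1/2}.
\]
Hence $c=1$ by (\ref{w}), and (\ref{R2}) is (\ref{Gx}).

Next we check that $\HH_\Lambda$ is invariant under $\PP$. Eq.~(\ref{R1})
gives
\[
BE_i|x\rangle=\la K(K-x_i)^{-1}|x^{+i}\rangle
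\]
if $x^{+i}\in\Lambda$, and otherwise $E_i|x\rangle=0$. Together with
(\ref{Gx}), (\ref{ex}) and (\ref{span}), this shows that $B$ and $G$ preserve
$V\otimes\HH_\Lambda$. By (ii), $B^\dagger$ maps $V\otimes\M|x\rangle$ into
$W_x$, where $K^{-1}$ is a polynomial in $K$. Since $KB^\dagger=GK$, it
follows that $B^\dagger$ restricts to the bijection $K^{-1}GK$ of
$V\otimes\HH_\Lambda$. Its inverse $C$ then preserves this space. So does $Y$,
because $\la YK=I-C$.

It remains to check the adjoints. The entries of $G$ connect only neighbouring
points of $\Lambda$, so they act on infinite formal sums. Consider
\[
\Omega=\sum_{x\in\Lambda}w(x)^{1/2}|x\rangle .
\]
By construction $(a,\eta)=\langle a\Omega,\eta\rangle$ for
$\eta\in\HH_\Lambda$. From (\ref{Gx}) and $\sum E_i=I$ we get
$G\Omega=I\Omega$. Comparing with (\ref{one}), and using (\ref{ex}) and
(\ref{span}), we see that $a\mapsto a\Omega$ commutes with every entry $g$
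of $G$.

Now let $\xi,\eta\in\HH_\Lambda$. By interpolation with elements of $\Z$,
there is $a\in\M$ such that $a\Omega$ agrees with $\xi$ on any given finite
subset of $\Lambda$. If this subset is large enough,
\[
\langle\xi,g^\dagger\eta\rangle=(a,g^\dagger\eta)=(g\cdot a,\eta)
=\langle g\,a\Omega,\eta\rangle=\langle g\xi,\eta\rangle .
\]
So the operator adjoint of $G$ is $C$. Since $K$ is hermitean, the operator
adjoint of $Y=\la^{-1}(I-C)K^{-1}$ is $\la^{-1}K^{-1}(I-G)=Y^\dagger$.

\medskip\noindent{\it Proof of (b).} By (\ref{LK}) and skew-invertibility, the
entries of $L$ preserve the span of the vectors $a|x\rangle$ with $a$ of fixed
degree. So $\HH_\Lambda$ is discrete.

A nonzero invariant subspace contains some $a|x\rangle\ne0$, and hence
$a^\dagger a|x\rangle$. On a finite-dimensional $L$-invariant space, the
orthogonal projection onto the $s$-waves is a polynomial in
$\sum_{\mu\nu}\big((L-I)_{\mu\nu}\big)^\dagger(L-I)_{\mu\nu}$. It does not
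annihilate $a^\dagger a|x\rangle$, because $h_x(a^\dagger a)>0$. So the
subspace contains $|x\rangle$. Using $\tau$, $\tau^\dagger$, $\Z$ and (iii) we
reach every $|x'\rangle$, and then all of $\HH_\Lambda$. Different lattices
give different spectra of $\Z$.

\medskip\noindent{\it Proof of (c).} Let $\D$ be discrete. By
Lemma~\ref{spec}, all its characters lie in $\Sigma$, and (\ref{R2}) holds for
all its $s$-waves. By Lemmas~\ref{sw}, \ref{unit} and (iii), the product of
the $U_i$ along a descending path is an isometric bijection
$U(x',x):\D^0_x\to\D^0_{x'}$ which depends only on the end points. For
arbitrary $x,x'\in\Lambda$ put $U(x',x)=U(z,x')^{-1}U(z,x)$, where $z$ is a
common lower bound. This does not depend on $z$.

Fix $x_0\in\Lambda$ and put $\mathcal N_\Lambda=\D^0_{x_0}$. By (\ref{GNS}),
\[
a|x\rangle\otimes\nu\longmapsto a\,U(x,x_0)\nu
\]
is a well-defined isometry of $\HH_\Lambda\otimes\mathcal N_\Lambda$ into
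$\D$. It intertwines $K$. It intertwines $G$ by (\ref{R2}), (\ref{ex}) and
(\ref{span}), and therefore also $B$ and $Y$.

The images for different $\Lambda$ are orthogonal, and their sum $\D'$
contains all the $s$-waves of $\D$. The action of $L$ on $\D$ is completely
reducible, so $\D/\D'$ has no nonzero $s$-wave. The next lemma, proved in
Appendix B2, gives $\D=\D'$. \hfill$\square$

\begin{lemma}\label{exist}
Every nonzero quotient module of a discrete $*$-representation contains a
nonzero $s$-wave.
\end{lemma}

\section{The case of $q$-Minkowski space}

For $N=2$, the time and the invariant length of \cite{AKR} have the values
\[
x^0=\frac{x_1+x_2}{[2]},\qquad l_q=q^2x_1x_2 .
\]
Theorem~\ref{main} gives the following complete list of irreducible discrete
representations, where $m,n\in\mathbb Z$.
\begin{center}
\begin{tabular}{lccc}
Region & $(x_1,x_2)$ & Range & Parameters\\ \hline
forward cone & $(\alpha_+q^{2m},\ \alpha_+q^{2n})$ & $m>n$ & $\alpha_+$\\
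backward cone & $(-\alpha_-q^{2m},\ -\alpha_-q^{2n})$ & $m<n$ & $\alpha_-$\\
space-like & $(\alpha_+q^{2m},\ -\alpha_-q^{2n})$ & all $m,n$ &
$\alpha_+,\alpha_-$\\ \hline
\end{tabular}
\end{center}
The algebra of \cite{CW} also contains a square root of the scaling operator,
so we compare spectra. The space-like spectrum found there is
$x_1=l_0q^{M+n}$, $x_2=-l_0q^{M-n}$, with $M$ and $n$ integers. It therefore
has $\alpha_+=\alpha_-$. In the representations with $\alpha_+\ne\alpha_-$,
the time never takes the value zero. The ratio $\alpha_+/\alpha_-$ is the
extra invariant in the quantum law of inertia of \cite{DCM}.
Theorem~\ref{main} shows that every value of it is compatible with the
derivatives and their conjugation.

We can now answer the extension question of \cite[Sec.~6]{AKR}, for any $N$.
No reality condition is imposed on $Y$.

\begin{theorem}\label{ext}
A $*$-representation of $\M$ on which $\Z$ acts by scalars extends to an
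action of $\W$ on the same space if and only if $\Delta(0)\ne0$. For $N=2$
this means $l_q\ne0$. The extension is unique, and is given by
$Y=\la^{-1}K^{-1}$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{spec}. By (\ref{shift}) and the first
relation in (\ref{ex}), which holds in $\W$, we have
$\Delta(0)B=q^2B\Delta(0)$. Hence $B=0$, which proves uniqueness. Conversely,
let $\Delta(0)\neq0$. The RE gives
\[
K^{-1}RKR=RKRK^{-1}=RKR^{-1}K^{-1}+\la R ,
\]
and its inverse is the second relation in (\ref{std}) for $K^{-1}$.
\end{proof}

Thus the pole at $q=1$ observed in the examples of \cite{AKR} is present in
every such extension. Since $B=0$, none of them is a representation of $\PP$.

\section{Concluding remarks}

The single Schr\"odinger representation on the hermitean matrices is replaced,
for $q\neq1$, by one family of representations for each open orbit of
$GL(N,\mathbb C)$. The scalar product comes from the integral
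$\sum_{x\in\Lambda}w(x)h_x$. This is a Jackson version of Weyl's integration
formula, and the weight $w$ is forced by the commutation relations and the
involution.

Theorem~\ref{star} covers all the RE algebras of Sec.~2, whereas
Theorems~\ref{main} and \ref{ext} concern the standard $R$-matrix only. We have
not classified representations which are not discrete. The hermitean
coordinates act on $\HH_\Lambda$ as orthogonal sums of bounded operators, and
so are essentially self-adjoint. The momenta $-\frac i2(Y-Y^\dagger)$ are
symmetric, but we make no claim about their self-adjoint extensions. As noted
in \cite{CW}, these are expected to link different regions. For $N=2$, the
list of Sec.~6 gives all the discrete pieces available for that purpose.

\appendix
\bigskip\noindent{\Large\bf Appendices}

\section{Notation and quoted results}

\noindent{\bf A1\quad The $R$-matrix and the $q$-trace} \cite{FRT,KS}.
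The matrix
\begin{equation}\label{Rmat}
R=\sum_{\mu,\nu}q^{\delta_{\mu\nu}}e_{\mu\nu}\otimes e_{\nu\mu}
+\la\sum_{\mu<\nu}e_{\mu\mu}\otimes e_{\nu\nu}
\end{equation}
is real and symmetric, and satisfies the braid and Hecke relations. Put
$\tr X=\sum_\mu q^{2\mu-N-1}X_{\mu\mu}$, so that
$\tr I=[N]=(q^N-q^{-N})/\la$. For any matrices $X$ in the first space and $W$
in both spaces,
\begin{equation}\label{tr}
\tr_2R^{\pm1}=q^{\pm N}I,\quad \tr_2R^{\pm1}XR^{\mp1}=(\tr X)I,\quad
\tr_{12}RW=\tr_{12}WR .
\end{equation}
The matrices $R^{\pm1}$ are skew-invertible: $(R^{\pm1})_{\mu\nu,\kappa\sigma}$
is invertible as a matrix with rows $(\mu,\kappa)$ and columns $(\nu,\sigma)$.
By induction on the degree, this implies
\begin{equation}\label{span}
\rho(\M_n)(V\otimes S)=\rho'(\M_n)(V\otimes S)=V\otimes\M_nS ,
\end{equation}
where $S$ is any subspace of an $\M$-module and $\M_n$ is the part of $\M$ of
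degree $n$.

\medskip\noindent{\bf A2\quad The centre.}
There is a monic polynomial $\Delta(u)$ of degree $N$, with hermitean central
coefficients, such that
\begin{equation}\label{CH}
\Delta(K)=0,\qquad \varphi(u)=q^{-2N}\Delta(q^2u)/\Delta(u).
\end{equation}
These are the quantum Cayley--Hamilton and Newton identities; see \cite{PS}
and \cite[Sec.~3]{GSZ2}, where the trace is $q^{-N}\tr$. The second identity
determines the coefficients of $\Delta$ recursively from those of $\varphi$.
They generate $\Z$, which is also the algebra of invariants of the $U_q(N)$
coaction $K\mapsto TKT^{-1}$, $T^\dagger=T^{-1}$ \cite{JW}.

\medskip\noindent{\bf A3\quad Several spaces.}
Let $R_j$ act in the spaces $j$ and $j+1$, and put $\beta_n=R_1\cdots R_n$.
Define
\[
K_{n+1}=\beta_n^\dagger K\beta_n,\quad L_{n+1}=\beta_n^\dagger L\beta_n,\quad
J_{n+1}=\beta_n^\dagger\beta_n,\quad \mathbf K_n=K_1\cdots K_n ,
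\]
with $K_1=K$ and $L_1=L$. The $K_j$ commute. Together with the $R_j$ they
represent the affine Hecke algebra. The braid relation and $[RLR,K]=0$ show
that $L_{n+1}$ commutes with $R_1,\dots,R_{n-1}$ and $K_1,\dots,K_n$.

The entries of $\mathbf K_n$ span $\M_n$, and the coaction conjugates
$\mathbf K_n$ by $T^{\otimes n}$. So a functional $f$ is invariant if and only
if each $f(\mathbf K_n)$ commutes with $U_q(gl_N)$. The entries of the
monodromy matrix $J_{n+1}$ in the last space generate the image of $U_q(gl_N)$
in ${\rm End}(V^{\otimes n})$, since its Cholesky factors are the triangular
generator matrices of \cite{FRT}. Invariance is therefore equivalent to
$[f(\mathbf K_n),J_{n+1}]=0$ for all $n$.

\medskip\noindent{\bf A4\quad Bounded representations.}
De Commer and Moore \cite[Theorem 2]{DCM} proved the following. A character
$x$ occurs in a bounded factor $*$-representation of $\M$ if and only if its
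roots are real, the positive ones are distinct and lie in one coset of
$q^{2\mathbb Z}$, and the same holds for the negative ones. Zero roots are
unrestricted. Passing to an irreducible representation of the $C^*$-closure
shows that the condition is necessary for any bounded representation with
scalar centre.

For $x\in\Sigma$, average a vector state of such a representation with the
Haar state of $U_q(N)$. This gives an invariant state $h_x$ with character
$x$. Averaging projects $\M$ onto $\Z$, so every invariant functional with
character $x$ is a multiple of $h_x$.

\medskip\noindent{\bf A5\quad Derivatives of polynomials.}
The relations (\ref{std}) and $Y\cdot1=0$ define an action of $\W$ on $\M$
which extends left multiplication; see \cite{GPS} and \cite[Sec.~3]{GSZ1}.

\medskip\noindent{\bf A6\quad Intertwiners and the antisymmetrizer.}
The element $\Phi_j=R_jK_j-K_jR_j$ interchanges $K_j$ and $K_{j+1}$, commutes
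with the other $K_l$, and satisfies
\begin{equation}\label{Phi}
\Phi_j^2=-(K_{j+1}-q^2K_j)(K_{j+1}-q^{-2}K_j).
\end{equation}
Let $A_N$ be the $q$-antisymmetrizer in the first $N$ spaces. Suppose that
$K_j\xi=k_j\xi$ with $k_1,\dots,k_N$ distinct. By Macdonald's $c$-function
formula \cite[Sec.~5.5]{MAC}, the component of $A_N\xi$ with the same
eigenvalues is
\begin{equation}\label{mac}
\frac1{[N]!}\prod_{i<j}\frac{qk_i-q^{-1}k_j}{k_i-k_j}\;\xi .
\end{equation}
The image of $A_N$ in $V^{\otimes N}$ is a line $\mathbb C\varepsilon$. For
$v\in V$ we have $\beta_N(\varepsilon\otimes v)=q\,v\otimes\varepsilon$ and
$\beta_N^\dagger(v\otimes\varepsilon)=q\,\varepsilon\otimes v$.

\section{Trace identities and existence of $s$-waves}

\noindent{\bf B1\quad Two trace identities.}
Put $r=(u-K)^{-1}$ and $s=(u-RKR)^{-1}$. These are commuting formal series in
$u^{-1}$. Clearing denominators shows that
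\begin{equation}\label{res}
rR^{-1}=R^{-1}s-\la sKr .
\end{equation}
Take $\tr_2$ of (\ref{res}), and of (\ref{res}) multiplied on the left by $R$.
This gives
\[
\tr_2Rs=q^{-N}r+\la u(\tr_2s)r,\qquad \tr r=\tr_2s-\la(\tr_2Rs)Kr .
\]
Since $\rho(\varphi)=q^{-2N}+\la q^{-N}u\tr_2s$, eliminating $\tr_2Rs$ yields
\[
\varphi=\rho(\varphi)\,(1-\la^2uKr^2)
=\rho(\varphi)\,\frac{(u-q^2K)(u-q^{-2}K)}{(u-K)^2}.
\]
So the monic polynomial $(u-q^2K)Q(u)$ is related to $\rho(\varphi)$ as
$\Delta$ is to $\varphi$ in (\ref{CH}). This proves (\ref{shift}).

Now put
\[
K'=BKG=q^{-2N}KL^{-1},\qquad r'=BrG=(u-K')^{-1},\qquad \theta=\tr K'r' .
\]
We claim that
\begin{equation}\label{theta}
\la q^N\theta(u)=1-\varphi(u)^{-1}.
\end{equation}
From (\ref{res}) and $sG=GR^{-1}rR$ we obtain
\[
BrRG=BR^{-1}GR^{-1}rR-\la K'r'\,R^{-1}rR+\la r' .
\]
By (\ref{BB}), the first term on the right equals $R^{-1}GR^{-1}BrR$. Its full
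trace is $\tr_{12}GR^{-1}Br=q^{-N}\tr r$. Therefore
\[
q^N\tr r'=q^{-N}\tr r-\la\theta\tr r+\la[N]\tr r' .
\]
Multiply by $u$, and use $u\tr r'=[N]+\theta$ and $u\tr r=[N]+\tr Kr$. The
result is $\theta\,(q^N+\la\tr Kr)=q^{-N}\tr Kr$, which is (\ref{theta}).

\medskip\noindent{\bf B2\quad Proof of Lemma~\ref{exist}.}
We first produce a vector on which $L$ is scalar by tensoring with copies of
$V$, and then remove these copies $N$ at a time. The use of lattice walks and
Hecke intertwiners on invariant tensors is close to that in \cite{JV}.

Let $\D$ now denote the quotient, and fix $x$ with $\D_x\ne0$. On
$V^{\otimes n}\otimes\D_x$, regard $K_{n+1}$ and $L_{n+1}$ as $N\times N$
matrices in the space $n+1$. Each satisfies the RE, and $K_{n+1}$ is covariant
with respect to $L_{n+1}$.

By Lemma~\ref{spec} and (i), $V^{\otimes n}\otimes\D_x$ is a sum of joint
eigenspaces of $K_1,\dots,K_n$, labelled by ascending paths from $x$ in its
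lattice. The eigenvalue $k_j$ of $K_j$ is the value of the root raised at step
$j$, before it is raised. The end point of the path is the character of
$K_{n+1}$. These statements hold in the $*$-representation and pass to its
quotient.

\smallskip\noindent{\it Step 1. There are $n\ge0$, $t>0$ and
$0\neq\xi\in V^{\otimes n}\otimes\D_x$ with $L_{n+1}\xi=tI\xi$.}

Take a finite-dimensional irreducible $L$-submodule $S\subset\D_x$. By
complete reducibility it is isomorphic to a submodule of the original
$*$-representation. So $K\mapsto L$ makes it a $*$-representation of $\M$,
with $L=q^{-2N}BB^\dagger$ positive definite.

By Lemma~\ref{spec}(b), its character $\ell$ is in $\Sigma$. The roots with
$d_i(\ell)\ne0$ are eigenvalues of $L$, and every other root is a power of
$q^{-2}$ times one of them. Thus all the roots are positive. Put $t=\ell_1$.
By (iii) there is an ascending path from $\ell$ to
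$(t,q^{-2}t,\dots,q^{2-2N}t)$. By Lemma~\ref{spec}(b) and (i), applied at each
step, it labels a nonzero subspace of $V^{\otimes n}\otimes S$. At its end
point only $d_1$ is nonzero, so $L_{n+1}=tI$ on that subspace.

\smallskip
Among all $(n,t,\xi)$ as in Step 1, choose one with $n$ minimal. The space
$\Xi$ of solutions for this $n$ and $t$ is invariant under $K_1,\dots,K_n$ and
$R_1,\dots,R_{n-1}$. So we may assume that $\xi$ belongs to a single path,
from $x$ to some $x'$.

\smallskip\noindent{\it Step 2. We have $x'=tx$.}

In this step $K$ and $L$ stand for $K_{n+1}$ and $L_{n+1}$, and
$K'=q^{-2N}KL^{-1}$. This $K'$ is the matrix of B1 conjugated by
$\beta_n^\dagger$. By (\ref{tr}) its trace series $\theta$ is unchanged, and
(\ref{theta}) gives
\[
\la q^N\theta\,\xi=\big(1-\varphi_x(u)^{-1}\big)\xi .
\]
On the other hand, (\ref{LX}) holds for $\xi$ with an extra factor $t$ on the
right. For $X=(tu-K)^{-1}$ it gives
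\[
(u-K')LX\xi=(q^{-2N}+\la q^{-N}tu\tr X)I\xi=\varphi_{x'}(tu)I\xi .
\]
Hence $K'(u-K')^{-1}\xi=q^{-2N}\varphi_{x'}(tu)^{-1}KX\xi$. The trace of this
is
\[
\la q^N\theta\,\xi=\big(1-\varphi_{x'}(tu)^{-1}\big)\xi .
\]
Thus $\varphi_{x'}(tu)=\varphi_x(u)$. Since $\varphi$ determines the roots,
and $t>0$ preserves their order, $x'_j=tx_j$ for every $j$. In particular
$t=q^{2m}$ and $n=Nm$ for an integer $m\ge0$.

\smallskip\noindent{\it Step 3. We have $m=0$.}

Suppose $m\ge1$, so that $x\le q^2x\le x'$. By (iii), flips turn the path of
$\xi$ into one which passes through $q^2x$. At a flip $k_{j+1}\ne q^{\pm2}k_j$,
so by (\ref{Phi}) the intertwiner $\Phi_j$ carries a nonzero vector of $\Xi$
to a nonzero vector of $\Xi$. We may therefore assume that the first $N$ steps
raise each root once.

Then $k_1,\dots,k_N$ are distinct. Also $k_j\ne q^2k_i$ for $i<j\le N$,
because a root cannot be raised to an occupied position. By (\ref{mac}),
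$A_N\xi=\varepsilon\otimes\xi'$ is a nonzero element of $\Xi$. By the last
statement of A6, the vector $\xi'\in V^{\otimes(n-N)}\otimes\D_x$ satisfies
$L_{n-N+1}\xi'=q^{-2}tI\xi'$. This contradicts the minimality of $n$.

Hence $n=0$ and $t=1$, so $\xi$ is an $s$-wave. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{CSSW} U. Carow-Watamura, M. Schlieker, M. Scholl and S. Watamura,
Z. Phys. {\bf C48}, 159 (1990)

\bibitem{OSWZ} O. Ogievetsky, W.B. Schmidke, J. Wess and B. Zumino,
Commun. Math. Phys. {\bf 150}, 495 (1992)

\bibitem{AKR} J.A. de Azc\'arraga, P.P. Kulish and F. Rodenas, {\it Quantum
groups and deformed special relativity}, hep-th/9405161

\bibitem{OZ} O. Ogievetsky and B. Zumino, Lett. Math. Phys. {\bf 25}, 121
(1992)

\bibitem{ZIP} W. Zippold, {\it Hilbert space representation of an algebra of
observables for $q$-deformed relativistic quantum mechanics}, hep-th/9408111

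\bibitem{LWW} A. Lorek, W. Weich and J. Wess, {\it Non-commutative Euclidean
and Minkowski structures}, q-alg/9702025

\bibitem{CW} B.L. Cerchiai and J. Wess, {\it $q$-Deformed Minkowski space
based on a $q$-Lorentz algebra}, math/9801104

\bibitem{SCH} K. Schm\"udgen, {\it Operator representations of a $q$-deformed
Heisenberg algebra}, math/9805131

\bibitem{GPS} D. Gurevich, P. Pyatov and P. Saponov, {\it Braided Weyl
algebras and differential calculus on $U(u(2))$}, arXiv:1112.6258

\bibitem{GSZ1} D. Gurevich, P. Saponov and M. Zaitsev, {\it Wick theorem and
matrix Capelli identities for quantum differential operators on reflection
equation algebras}, arXiv:2412.13373

\bibitem{DCM} K. De Commer and S.T. Moore, {\it Representation theory of the
reflection equation algebra I: a quantization of Sylvester's law of inertia},
arXiv:2404.03640

\bibitem{IP} A. Isaev and P. Pyatov, {\it Spectral extension of the quantum
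group cotangent bundle}, arXiv:0812.2225

\bibitem{GSZ2} D. Gurevich, P. Saponov and M. Zaitsev, {\it Representations of
spectrum of $GL(m)$ type quantum matrices}, arXiv:2601.11306

\bibitem{VV} M. Varagnolo and E. Vasserot, {\it Double affine Hecke algebras
at roots of unity}, Represent. Theory {\bf 14}, 510 (2010)

\bibitem{FRT} L.D. Faddeev, N.Yu. Reshetikhin and L.A. Takhtajan, Leningrad
Math. J. {\bf 1}, 193 (1990)

\bibitem{KS} A. Klimyk and K. Schm\"udgen, {\it Quantum groups and their
representations}, Springer (1997)

\bibitem{PS} P. Pyatov and P. Saponov, {\it Characteristic relations for
quantum matrices}, J. Phys. {\bf A28}, 4415 (1995)

\bibitem{JW} D. Jordan and N. White, {\it The center of the reflection
equation algebra via quantum minors}, J. Algebra {\bf 542}, 308 (2020)

\bibitem{MAC} I.G. Macdonald, {\it Affine Hecke algebras and orthogonal
polynomials}, Cambridge Univ. Press (2003)

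\bibitem{JV} D. Jordan and M. Vazirani, {\it The rectangular representation of
the double affine Hecke algebra via elliptic Schur--Weyl duality}, Int. Math.
Res. Not. (2021)

\end{thebibliography}
\end{document}
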